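\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ree}{\mathbb R^{n+1}}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\dc}{\dot{\mathscr C}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The H\"older Dirichlet problem in arbitrary open sets]{The Dirichlet problem with H\"older data in arbitrary open sets: the sharp range and a criterion for well-posedness}
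\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem with data in the homogeneous H\"older space $\dc^\alpha$ for real divergence form elliptic operators in an arbitrary open set of $\ree$, $n\ge2$. Within the range of interior regularity, we show that elliptic measure solves the problem if and only if $\alpha$ is strictly smaller than the optimal boundary decay exponent $\alpha_*$. In particular, solvability by elliptic measure is self-improving.

We then drop the requirement that solutions be given by elliptic measure, and determine all open sets in which the problem is solvable and all those in which it is well-posed. For the Laplacian this is done for every $\alpha\in(0,1]$. For general operators it is done below a threshold that depends only on dimension and ellipticity, and an example shows that this threshold cannot be replaced by the interior H\"older exponent. The capacity density condition turns out not to be necessary for well-posedness: there may be one exceptional boundary point, but never two.
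\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Wiener's criterion, extended to divergence form operators in \cite{LSW}, identifies the open sets in which continuous boundary data have continuous solutions. For H\"older data the corresponding role has been played by the capacity density condition (CDC), which asks that the complement occupy a fixed proportion of the capacity of each ball centered on the boundary. This condition gives H\"older continuity up to the boundary with some exponent \cite[Chapter 6]{HKM}, and Ancona \cite{An} characterized it by a power decay of harmonic measure.

Aikawa \cite{A1} compared the exponents for the Laplacian in bounded regular domains. If harmonic extension preserves the H\"older class of order $\alpha$, then harmonic measure decays with exponent $\alpha$. Conversely, decay with an exponent larger than $\alpha$ implies that the class is preserved. See \cite{A2,AS,It,FLi} for other moduli of continuity and for nonlinear and nonlocal versions.

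Cao, Hidalgo-Palencia, Martell, Prisuelos-Arribas and Zhao \cite{CHMPZ} treated rough coefficients and possibly unbounded, disconnected sets. They considered the $\dc^\alpha$-Dirichlet problem
\begin{equation}\label{eq:problem}
\begin{cases}
u\in W^{1,2}_{\rm loc}(\Omega)\cap\dc^\alpha(\Omega),\\
Lu=0\text{ weakly in }\Omega,\\
u|_{\pom}=f\in\dc^\alpha(\pom).
\end{cases}
\end{equation}
Here $\dc^\alpha(E)$ consists of the functions with $|u(X)-u(Y)|\le C|X-Y|^\alpha$ on $E$, and $L=-\Div(A\nabla)$. The matrix $A$ is real, measurable and not necessarily symmetric, with $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$. We take it to be defined on all of $\ree$.

Assume the CDC, and that $\Omega$ is bounded or $\pom$ is unbounded. By \cite[Theorem 1.2]{CHMPZ}, problem \eqref{eq:problem} then has a unique solution for $\alpha<\min\{\alpha_1,\alpha_2\}$, where $\alpha_1$ and $\alpha_2$ are interior and boundary De Giorgi--Nash exponents. The solution is the elliptic measure integral
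\begin{equation}\label{eq:H}
Hf(X):=\int_\pom f\,d\omega^X_\Omega .
\end{equation}
The same paper shows that uniqueness fails, for these exponents, when $\Omega$ is unbounded and $\pom$ is bounded. It also shows that the CDC is necessary \emph{if the solution is assumed to be given by elliptic measure}. As in \cite{A1}, the necessary and the sufficient decay conditions differ at the endpoint. Later work concerns parabolic equations \cite{HHK,Ha}, nonlocal equations \cite{KLW} and Besov data \cite{BMP}, again with sufficient ranges of exponents.

In this paper we address two questions that these results leave open. What is the exact range of $\alpha$? And when is \eqref{eq:problem} well-posed, if nothing is assumed about $\Omega$ or about the form of the solution?

Throughout, $n\ge2$ and $\Omega$ is an open set with $\emptyset\ne\Omega\ne\ree$. We call \eqref{eq:problem} \emph{solvable} if every datum has a solution, and \emph{well-posed} if every datum has exactly one. The norm estimate is then automatic (see \eqref{eq:M}). For $x\in\pom$ and $0<r<R<\infty$ put
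\[
P_x(r,R):=\sup_{X\in\Omega\cap B(x,r)}\omega^X_{\Omega\cap B(x,R)}\big(\partial B(x,R)\big),
\]
and define the \emph{critical exponent}
\[
\alpha_*:=\sup\Big\{\beta\ge0:\ \sup_{x\in\pom}\ \sup_{0<r<R<\infty}(R/r)^\beta P_x(r,R)<\infty\Big\}.
\]
We let $\alpha_1\in(0,1]$ be any exponent such that bounded solutions in arbitrary balls of $\ree$ satisfy
\begin{equation}\label{eq:int}
\osc_{B(X,r)}u\le C(r/R)^{\alpha_1}\osc_{B(X,R)}u,\qquad 0<r<R.
\end{equation}
The De Giorgi--Nash exponent is one choice, and for constant coefficients one may take $\alpha_1=1$.

\begin{theorem}\label{thm:range}
Let $\Omega$ be any open set and let $0<\alpha\le\alpha_1$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:problem} is well-posed, with solution given by the absolutely convergent integral \eqref{eq:H}, if and only if $\alpha<\alpha_*$.
\item[(ii)] If $\Omega$ is bounded and $\alpha\ge\alpha_*$, then \eqref{eq:problem} is not solvable.
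\item[(iii)] If $\alpha=\alpha_*<\alpha_1$, then \eqref{eq:problem} is not solvable, whether or not $\Omega$ is bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite[Theorem 1.2]{CHMPZ} one has $\alpha_*\ge\alpha_2$, and the sufficiency in (i) follows the argument of \cite{A1,CHMPZ}. The new point is that the \emph{strict} inequality is necessary. It was known that the endpoint can fail (see \cite[Section 5]{CHMPZ}), and we show that it always does. Theorem \ref{thm:phi} gives the analogous characterization for all concave moduli of continuity.
\end{remark}

In unbounded sets the problem can be well-posed again above $\alpha_*$. To describe this, say that $L$ satisfies the \emph{two-phase estimate} with exponent $\kappa\in(0,1]$ if
\begin{equation}\label{eq:TP}
\min_{i=1,2}\|v_i\|_{L^\infty(B(X,r))}\le C(r/R)^\kappa\max_{i=1,2}\|v_i\|_{L^\infty(B(X,R))},\qquad0<r<R,
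\end{equation}
whenever $v_1,v_2\ge0$ are weak subsolutions in a ball $B(X,R)\subset\ree$ with $v_1v_2=0$. This property does not involve $\Omega$. Every $L$ has it with some $\kappa=\kappa(n,\Lambda)$, and operators with constant coefficients have it with $\kappa=1$ (Lemma \ref{lem:TP}).

For an open set $G$, let $\Z(G)$ be the space of solutions in $\Omega\cap G$ that are bounded on $\Omega\cap K$ for each compact $K\subset G$, and that tend to $0$ at quasi-every point of $\pom\cap G$.

\begin{theorem}\label{thm:class}
Let $\Omega$ be any open set, let $L$ satisfy \eqref{eq:TP}, and let $0<\alpha<\kappa$. Given $\ell\ge0$, say that $(E_\ell)$ holds if there are a point $p\in\pom$, a function $0\le h\in\Z(\ree)$ with $h\not\equiv0$, exponents $0\le\gamma<\alpha<\beta$, and a constant $C$ such that
\begin{align}
P_x(r,R)&\le C(r/R)^\beta, && x\in\pom,\quad 0<r<R\le\ell+|x-p|,\label{eq:decay}\\
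\sup_{\Omega\cap B(p,R)}h&\le C(R/r)^\gamma\sup_{\Omega\cap B(p,r)}h, && \ell<r<R<\infty.\label{eq:growth}
\end{align}
Then \eqref{eq:problem} is solvable if and only if one of the following mutually exclusive conditions holds:
\[
{\rm(I)}\ \ \alpha<\alpha_*;\qquad\quad{\rm(II)}\ \ (E_0);\qquad\quad{\rm(III)}\ \ (E_\ell)\text{ for some }\ell>0.
\]
In cases {\rm(I)} and {\rm(II)} the problem is well-posed. In case {\rm(III)} the solutions with zero datum are exactly the multiples of $h$.
\end{theorem}

\begin{corollary}\label{cor:intervals}
The set of $\alpha\in(0,\kappa)$ for which \eqref{eq:problem} is well-posed is the union of $(0,\min\{\alpha_*,\kappa\})$ and at most one further open interval.
\end{corollary}

For small $\alpha$, the two situations in \cite{CHMPZ} fall under (I) and (III). The model for (II) is a re-entrant cone, where the phenomenon is familiar from the theory of Kondrat'ev \cite{Ko} and Maz'ya--Plamenevskii \cite{MP}. Theorem \ref{thm:class} says that an arbitrary open set admits no other behavior. Case (II) also contains Wiener regular domains with unbounded boundary that violate the CDC, although the problem for the Laplacian is well-posed in them for all $\alpha\in(0,1)$ (Example \ref{ex:balls}).

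For the Laplacian only $\alpha=1$ remains. Aikawa \cite{A1} showed that harmonic extension is unbounded on the Lipschitz class in every bounded domain. For general open sets we have the following.

\begin{theorem}\label{thm:lip}
Let $L=-\Delta$ and $\alpha=1$. Then \eqref{eq:problem} is solvable if and only if $\ree\setminus\Omega$ is a set of affinely independent points. It is well-posed if and only if, in addition, there are $n+2$ of them.
\end{theorem}

\begin{remark}
For variable coefficients our results have two limitations. First, the interior estimate \eqref{eq:int} is assumed and not characterized. Second, in unbounded sets we give no criterion when $\alpha>\alpha_*$ and $\kappa\le\alpha\le\alpha_1$. Proposition \ref{prop:sharp} shows that the criterion of Theorem \ref{thm:class} is in general false in that range.
\end{remark}

Section \ref{sec:pre} collects the background. Parts (i) and (ii) of Theorem \ref{thm:range} are proved in Section \ref{sec:range}, and part (iii) in Section \ref{sec:crit}. Section \ref{sec:class} contains the proofs of Theorem \ref{thm:class}, Corollary \ref{cor:intervals} and Theorem \ref{thm:lip}. Examples are given in Section \ref{sec:ex}.

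\section{Preliminaries and basic estimates}\label{sec:pre}

\subsection{Notation}
A \emph{modulus} is a concave increasing bijection $\varphi$ of $[0,\infty)$. It is subadditive, and $\varphi(ct)\ge c\varphi(t)$ for $0<c\le1$. The space $\dc^\varphi(E)$ has the seminorm
\[
[u]_E:=\sup_{X\ne Y\in E}\frac{|u(X)-u(Y)|}{\varphi(|X-Y|)}.
\]
Functions in $\dc^\varphi(\Omega)$ are extended to $\overline\Omega$ by continuity. The $\dc^\varphi$-Dirichlet problem is \eqref{eq:problem} with $\dc^\varphi$ in place of $\dc^\alpha$, and a \emph{null solution} is a solution of it with $f=0$. The plain phrase ``solution in $D$'' refers only to the equation $Lu=0$.

We write $\delta(X)=\dist(X,\pom)$, and $\hat x$ for a point of $\pom$ nearest to $X$. We also set
\[
\|z\|_{x,r}:=\sup_{\Omega\cap B(x,r)}|z|,\qquad\|z\|_r:=\|z\|_{0,r}.
\]
Quasi-everywhere (q.e.) means outside a set of capacity zero.

By Caccioppoli's inequality, the solutions in $\dc^\varphi(\Omega)$ form a Banach space modulo constants. So if the problem is solvable, the open mapping theorem gives $M\ge1$ such that every datum $f$ has a solution with
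\begin{equation}\label{eq:M}
[u]_\Omega\le M[f]_\pom .
\end{equation}

\subsection{Potential theory}
For an open set $D$ write $H_Dg(X)=\int_{\partial D}g\,d\omega_D^X$, where the elliptic measure of an unbounded set is defined by exhaustion. We use the following standard facts. See \cite[Chapters 6--9]{HKM} for the first two and \cite{GW,HK} for the third.
\begin{enumerate}
\item[(P1)] We have $\omega_D^X(\partial D)\le1$, with equality if $D$ is bounded. For bounded Borel $g$, the function $H_Dg$ is a solution. It tends to $g(y)$ at each Wiener regular point $y$ where $g$ is continuous, and quasi-every boundary point is regular.
\item[(P2)] Let $D$ be bounded, $v$ a bounded solution in $D$, and $g$ bounded and lower semicontinuous on $\partial D$. If $\liminf_{X\to y}v(X)\ge g(y)$ for q.e.\ $y\in\partial D$, then $v\ge H_Dg$.
\item[(P3)] The fundamental solution satisfies $\Gamma(X,Y)\approx|X-Y|^{1-n}$. Off the diagonal it is a solution in $X$ and an adjoint solution in $Y$.
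\end{enumerate}
Comparison with the supersolution $\min\{1,Cs^{n-1}\Gamma(\cdot,x)\}$ gives, for every $D$,
\begin{equation}\label{eq:small}
\omega_D^X\big(\overline{B(x,s)}\big)\le C(n,\Lambda)\,\big(s/|X-x|\big)^{n-1}.
\end{equation}

The function $X\mapsto\omega^X_{\Omega\cap B(x,R)}(\partial B(x,R))$ belongs to $\Z(B(x,R))$ by (P1). By (P2),
\begin{equation}\label{eq:P}
\|z\|_{x,r}\le P_x(r,R)\,\|z\|_{x,R}\qquad\text{for bounded }z\in\Z(B(x,R)).
\end{equation}
In particular $P_x(r,R)$ is non-increasing in $R$. Since also $P_x\le1$, a bound $P_x(r,R)\le C(r/R)^\beta$ for $r<R<\rho$ extends to $r<R\le K\rho$, with a constant depending only on $C,\beta,K$. We use this without further comment.

If $z\in\Z(G)$, then $z^+$ and $z^-$, extended by zero, are subsolutions in $W^{1,2}_{\rm loc}(G)$. Indeed, for $\varepsilon>0$ the set of points of $\pom\cap G$ where $\limsup z\ge\varepsilon$ is relatively closed and has capacity zero. The function $(z-\varepsilon)^+$ is locally bounded in $G$ and is a subsolution off this set, hence also across it. Now let $\varepsilon\to0$ and use Caccioppoli's inequality.

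\subsection{Auxiliary lemmas}
The first two lemmas are essentially contained in \cite{A1,CHMPZ}.

\begin{lemma}\label{lem:cake}
Let $x\in\pom$, $0<\rho\le\infty$ and $D=\Omega\cap B(x,\rho)$. Suppose that, for some $\varepsilon>0$,
\begin{equation}\label{eq:dphi}
P_x(r,R)\le C_0\big(\varphi(r)/\varphi(R)\big)^{1+\varepsilon}
\end{equation}
whenever $0<r<R<\rho$. Then
\[
\int_{\partial D}\varphi(|y-x|)\,d\omega_D^X(y)\le(1+C_0/\varepsilon)\,\varphi(|X-x|),\qquad X\in D.
\]
\end{lemma}

\begin{proof}
Put $t=\varphi(|X-x|)$ and let $\lambda=\varphi(R)>t$. The function $Y\mapsto\omega_D^Y(\{|y-x|>R\})$ vanishes if $R\ge\rho$, and lies in $\Z(B(x,R))$ otherwise. By \eqref{eq:P} its value at $X$ is at most $C_0(t/\lambda)^{1+\varepsilon}$. Integrate in $\lambda$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that bounded solutions in balls $B(X,R)\subset\Omega$ satisfy
\begin{equation}\label{eq:intphi}
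\osc_{B(X,r)}u\le C\frac{\varphi(r)}{\varphi(R)}\osc_{B(X,R)}u,\qquad0<r<R.
\end{equation}
Let $u$ be a solution in $\Omega$, let $[f]_\pom\le1$, and let $X,Y\in\Omega$. If $|u(Z)-f(\hat z)|\le\varphi(\delta(Z))$ for all $Z\in B(X,\delta(X)/2)\cup B(Y,\delta(Y)/2)$, then $|u(X)-u(Y)|\lesssim\varphi(|X-Y|)$. If the hypothesis holds for all $Z\in\Omega$, then $u\in\dc^\varphi(\Omega)$ and $u|_\pom=f$.
\end{lemma}

\begin{proof}
Assume $\delta(X)\le\delta(Y)$. If $|X-Y|<\delta(Y)/2$, apply \eqref{eq:intphi} in $B(Y,\delta(Y)/2)$, where $|u-f(\hat y)|\lesssim\varphi(\delta(Y))$. Otherwise $\delta(X)$, $\delta(Y)$ and $|\hat x-\hat y|$ are at most $5|X-Y|$, and we use the triangle inequality through $f(\hat x)$ and $f(\hat y)$. The last assertion follows because $\hat z\to x$ as $Z\to x\in\pom$.
\end{proof}

For $0<\alpha\le1$ let
\[
\N_\alpha:=\{z\in\Z(\ree):\ \|z\|_R=O(R^\alpha)\text{ as }R\to\infty\}.
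\]
If $u$ solves \eqref{eq:problem} with a bounded datum $f$, then $u-Hf\in\N_\alpha$ by (P1). In particular, $\N_\alpha$ contains the null solutions. The next argument is due to P.~Li \cite{PLi}.

\begin{lemma}\label{lem:dim}
The space $\N_\alpha$ is finite dimensional.
\end{lemma}

\begin{proof}
On a subspace of dimension $k$, the form $Q_R(z)=\iint_{\Omega\cap B(0,R)}z^2$ is positive definite for large $R$. In a fixed basis, $\det Q_R=O(R^{k(n+3)})$. Hence $\det Q_{2R}\le2^{k(n+4)}\det Q_R$ for some large $R$. If $z_1,\dots,z_k$ is orthonormal for $Q_{2R}$, the arithmetic-geometric mean inequality gives $\sum_iQ_R(z_i)\ge2^{-n-4}k$. On the other hand, Moser's bound for the subsolutions $|z|$ gives
\[
\sum_iz_i(X)^2=\max\{z(X)^2:Q_{2R}(z)=1\}\lesssim R^{-n-1},\qquad X\in\Omega\cap B(0,R).
\]
Integrating, we get $k\le C(n,\Lambda)$.
\end{proof}

\section{The sharp range for the elliptic measure solution}\label{sec:range}

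We prove a more general statement. For $\varphi(t)=t^\alpha$, condition (a) below says that $\alpha<\alpha_*$, so parts (i) and (ii) of Theorem \ref{thm:range} are special cases.

\begin{theorem}\label{thm:phi}
Let $\varphi$ be a modulus, and consider the following statements.
\begin{enumerate}
\item[(a)] There are $C_0,\varepsilon>0$ such that \eqref{eq:dphi} holds for all $x\in\pom$ and $0<r<R<\infty$.
\item[(b)] There is $C$ such that, for all $f\in\dc^\varphi(\pom)$, the integral \eqref{eq:H} converges absolutely and $|Hf(X)-f(x)|\le C[f]_\pom\,\varphi(|X-x|)$ for $X\in\Omega$, $x\in\pom$.
\item[(c)] The $\dc^\varphi$-Dirichlet problem is well-posed, with solution given by the absolutely convergent integral \eqref{eq:H}.
\end{enumerate}
Then {\rm(c)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(a)}. Under \eqref{eq:intphi} all three are equivalent. If $\Omega$ is bounded, {\rm(c)} is equivalent to solvability.
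\end{theorem}

The key is that a barrier of exact size $\varphi$ forces strictly faster decay. This is in the spirit of Datko's stability theorem \cite{Da}.

\begin{lemma}\label{lem:barrier}
Let $x\in\pom$, $0<\rho<\infty$, and let $b$ be a solution in $\Omega\cap B(x,\rho)$ with
\[
K^{-1}\varphi(|X-x|)\le b(X)\le K\varphi(|X-x|).
\]
Then \eqref{eq:dphi} holds for $0<r<R\le\rho$, with $C_0$ and $\varepsilon$ depending only on $n,\Lambda,K$.
\end{lemma}

\begin{proof}
Let $R\le\rho$ and $D=\Omega\cap B(x,R)$. By (P2),
\begin{equation}\label{eq:zR}
z_R(X):=K^{-1}\varphi(R)\,\omega_D^X(\partial B(x,R))\le b(X),\qquad X\in D.
\end{equation}
Let $\theta=1/(4K^2)$ and define $R'$ by $\varphi(R')=\theta\varphi(R)$. We claim that there is $c=c(n,\Lambda,K)\in(0,1/2)$ such that, for bounded $z\in\Z(B(x,R))$,
\begin{equation}\label{eq:gain}
z\le b\ \text{ in }D\quad\Longrightarrow\quad z\le(1-c)\,b\ \text{ in }\Omega\cap B(x,R').
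\end{equation}

Fix $X\in\Omega\cap B(x,R')$. By \eqref{eq:zR}, $\omega_D^X(\partial B(x,R))\le K^2\theta=1/4$. By \eqref{eq:small}, $\omega_D^X(\overline{B(x,s)})\le1/4$ for $s=c_1|X-x|$, where $c_1=c_1(n,\Lambda)<1$. Hence the relatively open set
\[
E=\{y\in\partial D:\ s<|y-x|<R\}\subset\pom
\]
has $\omega_D^X(E)\ge1/2$. The solution $b-z$ is non-negative, and its lower limit is at least $K^{-1}\varphi(s)$ q.e.\ on $E$. By (P2),
\[
b(X)-z(X)\ge\frac{\varphi(s)}{2K}\ge\frac{c_1}{2K^2}\,b(X),
\]
which is \eqref{eq:gain}.

Now apply \eqref{eq:gain} to $z_R$, then to $z_R/(1-c)$ at radius $R'$, and so on. If $\theta^{k+1}<\varphi(r)/\varphi(R)\le\theta^k$, we obtain $z_R\le(1-c)^kb$ in $\Omega\cap B(x,r)$. Thus $P_x(r,R)\le K^2(1-c)^k\varphi(r)/\varphi(R)$. This gives \eqref{eq:dphi} with $\theta^\varepsilon=1-c$ and $C_0=2K^2$.
\end{proof}

Barriers will come from the following test data, a form of those in \cite{A1}:
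\[
\tau_{x,\rho}(y):=\big(\varphi(\rho)-\varphi(|y-x|)\big)^+,\qquad[\tau_{x,\rho}]_\pom\le1.
\]

\begin{lemma}\label{lem:peak}
Let $x_1,\dots,x_m\in\pom$ have mutual distances at least $2\rho$, and let $f=\sum_ia_i\tau_{x_i,\rho}$ with $|a_i|\le a_1=1$. Suppose that a solution $u$ in $\Omega$ satisfies
\[
\varphi(\rho)-K\varphi(|X-x_1|)\le u(X)\le Hf(X),\qquad X\in\Omega\cap B(x_1,\rho).
\]
Then \eqref{eq:dphi} holds at $x_1$ for $0<r<R\le\rho$, with constants depending only on $n,\Lambda,m,K$.
\end{lemma}

\begin{proof}
Let $X\in\Omega\cap B(x_1,\rho)$, so that $|X-x_i|\ge|X-x_1|$ for all $i$. By \eqref{eq:small}, the set $F=\bigcup_i\overline{B(x_i,s)}$ has $\omega_\Omega^X(F)\le1/2$ when $s=c|X-x_1|$ and $c=c(n,\Lambda,m)<1$. Since $f\le\varphi(\rho)-\varphi(s)+\varphi(s)\mathbf 1_F$ and $\varphi(\rho)-\varphi(s)\ge0$, we get $Hf(X)\le\varphi(\rho)-\varphi(s)/2$. Therefore $b=\varphi(\rho)-u$ satisfies
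\[
\tfrac c2\,\varphi(|X-x_1|)\le b(X)\le K\varphi(|X-x_1|),
\]
and Lemma \ref{lem:barrier} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
The implication (c)$\Rightarrow$(b) follows from \eqref{eq:M}. For (b)$\Rightarrow$(a), apply Lemma \ref{lem:peak} with $m=1$ and $u=H\tau_{x,\rho}$, for every $x$ and $\rho$.

Assume (a). Letting $R\to\infty$ in \eqref{eq:P}, we see that any $z\in\Z(\ree)$ with $\|z\|_{x,R}=O(\varphi(R))$ vanishes. This gives uniqueness. Applied to $z=1-H1$, it also shows that $\omega_\Omega^X$ is a probability. Lemma \ref{lem:cake} with $\rho=\infty$ then gives (b). The function $Hf$ is a solution, being the locally bounded pointwise limit of the solutions with truncated data. Under \eqref{eq:intphi}, Lemma \ref{lem:glue} now gives (c).

Finally, if $\Omega$ is bounded, any solution of the problem equals $Hf$ by (P2).
\end{proof}

\section{Ill-posedness at the critical exponent}\label{sec:crit}

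From now on $\varphi(t)=t^\alpha$. In this section we assume $0\in\pom$. Fix a smooth function $\eta$ with $0\le\eta\le1$, $\eta=0$ in $B(0,1/4)$ and $\eta=1$ outside $B(0,1/2)$, and put $\eta_r=\eta(\cdot/r)$. We first adapt Vitushkin's localization operator \cite{Vi}.

\begin{lemma}\label{lem:loc}
Let $0<\sigma<\alpha_1$. Let $z$ be a solution in $\Omega$ with $\|z\|_r<\infty$ and $z\in\Z(\{r/8<|X|<r\})$. Then there is $w_r\in W^{1,2}_{\rm loc}(\ree)$ such that $L(\eta_rz+w_r)=0$ in $\Omega$ and
\[
|w_r(X)-w_r(X')|\le C\|z\|_r\min\big\{1,(|X-X'|/r)^\sigma\big\},\qquad X,X'\in\ree,
\]
with $C$ independent of $r$ and $z$.
\end{lemma}

\begin{proof}
By scaling, assume $r=1$ and $\|z\|_1=1$. Extend $z$ by zero and put $F=zA\nabla\eta$ and $g=A\nabla z\cdot\nabla\eta$. Then $L(\eta z)=-\Div F-g$ in $\Omega$. Both $F$ and $g$ are supported in $\{1/4\le|Y|\le1/2\}$, and $|F|\lesssim1$. Caccioppoli's inequality for the subsolutions $z^\pm$ gives $\iint_{B(X,s)}|g|\lesssim\min\{s^n,1\}$ for all $X$ and $s$. We take the solution of $Lw=g+\Div F$ given by
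\[
w(X)=\iint\big(\Gamma(X,Y)g(Y)-\nabla_Y\Gamma(X,Y)\cdot F(Y)\big)\,dY.
\]

If $\Phi$ is an adjoint solution in $\{s/2<|Y-X|<4s\}$ with $|\Phi|\le\lambda s^{1-n}$, then
\begin{equation}\label{eq:ann}
\iint_{s\le|Y-X|<2s}\big(|\Phi||g|+|\nabla\Phi||F|\big)\,dY\lesssim\lambda\min\{s,s^{1-n}\}.
\end{equation}
This follows from Caccioppoli's inequality for $\Phi$, applied at scale $s$ if $s\le10$ and in $B(0,1)$ otherwise. Taking $\Phi=\Gamma(X,\cdot)$ and summing over dyadic $s$, we get $|w|\lesssim1$.

Now let $t=|X-X'|\le1$. By \eqref{eq:ann}, the ball $B(X,8t)$ contributes $O(t)$ to each of $w(X)$ and $w(X')$. For $s\ge8t$, estimate \eqref{eq:int} shows that \eqref{eq:ann} applies to $\Phi=\Gamma(X,\cdot)-\Gamma(X',\cdot)$ with $\lambda\lesssim(t/s)^{\alpha_1}\le(t/s)^\sigma$. Since $\sigma<1$, summing over $s=2^jt$, $j\ge3$, gives $|w(X)-w(X')|\lesssim t^\sigma$.
\end{proof}

\begin{lemma}\label{lem:slow}
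Let $0<\alpha<\alpha_1$ and suppose that \eqref{eq:problem} is solvable. There is $\ell_0\ge0$, equal to $0$ if the problem is well-posed, with the following property. Let $\ell\ge\ell_0$, and let $z$ be a solution in $\Omega$ that is bounded on bounded sets and belongs to $\Z(\{|X|>\ell\})$. Assume that for every $r>8\ell$,
\begin{equation}\label{eq:hyp}
\eta_rz\in\dc^\alpha(\Omega),\qquad(\eta_rz)|_\pom=0,\qquad0<\|z\|_r=\sup_{\Omega\cap\{r/2<|X|<r\}}|z|.
\end{equation}
Then there are $\gamma\in(0,\alpha)$ and $C$ such that $\|z\|_R\le C(R/r)^\gamma\|z\|_r$ for $16\ell<r<R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dim}, we can choose $\ell_0$ so that $[\,\cdot\,]_{\Omega\cap B(0,\ell_0)}$ is a norm on the space of null solutions. If this space is trivial we take $\ell_0=0$, the seminorm on the empty set being zero. Any solution $V\in\dc^\alpha(\Omega)$ is the sum of a null solution and a solution satisfying \eqref{eq:M}. Hence
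\begin{equation}\label{eq:apriori}
[V]_\Omega\le C\big([V]_\pom+[V]_{\Omega\cap B(0,\ell)}\big).
\end{equation}

Fix $\sigma\in(\alpha,\alpha_1)$ and put $m_k=2^{-k\alpha}\|z\|_{2^k}$. For integers $j\le N$ with $2^j>8\ell$, let
\[
U=z\sum_{k=j}^N\frac{\eta_{2^k}}{m_k},\qquad W=\sum_{k=j}^N\frac{w_{2^k}}{m_k}.
\]
By Lemma \ref{lem:loc}, $U+W$ is a solution in $\Omega$. Moreover, with $t=|X-X'|$,
\[
|W(X)-W(X')|\lesssim\sum_{k\in\mathbb Z}2^{k\alpha}\min\{1,(t/2^k)^\sigma\}\lesssim t^\alpha,
\]
uniformly in $j$ and $N$. The function $U$ belongs to $\dc^\alpha(\Omega)$ and vanishes on $\pom$ and in $B(0,\ell)$. So \eqref{eq:apriori}, applied to $U+W$, yields $[U]_\Omega\lesssim1$, and therefore $|U(X)|\lesssim|X|^\alpha$.

All the cut-offs equal $1$ when $|X|>2^{N-1}$. The last condition in \eqref{eq:hyp} thus gives
\[
S_N:=\sum_{k=j}^N\frac1{m_k}\le\frac{C_1}{m_N},
\]
with $C_1>1$ independent of $j$ and $N$. It follows that $S_{N-1}\le(1-C_1^{-1})S_N$, and so
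\[
m_j^{-1}=S_j\le(1-C_1^{-1})^{N-j}\,C_1\,m_N^{-1}.
\]
This is the assertion for dyadic radii. The general case follows because $\|z\|_r$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}\,{\rm(iii)}]
Suppose that the problem is solvable for $\alpha=\alpha_*$. Let $f$ be a compactly supported datum and $u$ a solution satisfying \eqref{eq:M}.

We claim that $\|u\|_R=O(R^\gamma)$ as $R\to\infty$, for some $\gamma<\alpha_*$. This is clear if $u$ is bounded. Otherwise choose $\ell\ge\ell_0$ with $\supp f\subset B(0,\ell)$ and $\|u\|_\ell>\sup|f|$. Then $z=u$ satisfies \eqref{eq:hyp}, the last condition by the maximum principle, and Lemma \ref{lem:slow} gives the claim.

Since $u-Hf\in\Z(\ree)$, estimate \eqref{eq:P} and the definition of $\alpha_*$ now give $u=Hf$. Taking $f=\tau_{x,\rho}$, we can apply Lemma \ref{lem:peak} with $m=1$ and $K=M$, for all $x$ and $\rho$. Hence $\alpha_*\ge(1+\varepsilon)\alpha$, a contradiction.
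\end{proof}

\section{Well-posedness in arbitrary open sets}\label{sec:class}

\subsection{The two-phase estimate}

\begin{lemma}\label{lem:TP}
Every $L$ satisfies \eqref{eq:TP} with some $\kappa=\kappa(n,\Lambda)>0$, and with $\kappa=1$ if $A$ is constant. Moreover, \eqref{eq:TP} implies \eqref{eq:int} with $\alpha_1=\kappa$.
\end{lemma}

\begin{proof}
Take $X=0$, write $B_s=B(0,s)$, and let $\Pi(s)=\|v_1\|_{L^\infty(B_s)}\|v_2\|_{L^\infty(B_s)}$. One of the $v_i$ vanishes on half of $B_s$. The weak Harnack inequality for $\|v_i\|_{L^\infty(B_{4s})}-v_i$ gives $\Pi(s)\le\theta\,\Pi(4s)$ with $\theta=\theta(n,\Lambda)<1$. Iteration proves the first assertion.

If $A$ is constant, we may assume that $L=-\Delta$, $R=4$ and $v_i\le1$. The Alt--Caffarelli--Friedman inequality \cite{ACF}, proved in \cite{Ve} for $W^{1,2}$ functions that need not be continuous, states that such a pair satisfies
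\begin{equation}\label{eq:ACF}
\prod_{i=1,2}\iint_{B_s}\frac{|\nabla v_i|^2}{|Y|^{n-1}}\,dY\le C_ns^4,\qquad0<s<1.
\end{equation}
If one of the sets $\{v_i>0\}$ fills less than the fraction $2^{-n-3}$ of $B_s$, the mean value inequality gives $\Pi(s/2)\le\Pi(s)/4$. Otherwise each $v_i$ vanishes on at least that fraction of $B_s$. The mean value and Poincar\'e inequalities then give
\[
\|v_i\|^2_{L^\infty(B_{s/2})}\lesssim s^{1-n}\iint_{B_s}|\nabla v_i|^2,
\]
so $\Pi(s/2)\lesssim s^2$ by \eqref{eq:ACF}. In both cases $\Pi(s/2)\le\max\{\Pi(s)/4,Cs^2\}$. Hence $\Pi(s)\lesssim s^2$, which gives $\kappa=1$.

For the last assertion, apply \eqref{eq:TP} to $(u-t)^\pm$, where $t$ is the midpoint of the range of $u$ on $B(X,r)$.
\end{proof}

In the rest of this subsection and in the next two, \eqref{eq:TP} is assumed and $0<\alpha<\kappa$.

\begin{lemma}\label{lem:one}
Either $\N_\alpha=\{0\}$, or $\N_\alpha=\R h$ for some $h\ge0$, $h\not\equiv0$.
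\end{lemma}

\begin{proof}
Let $z\in\N_\alpha$. Apply \eqref{eq:TP} to $z^\pm$ and let $R\to\infty$. This gives $\min\{\|z^+\|_r,\|z^-\|_r\}=0$ for all $r$, so $z$ does not change sign. If $z_1,z_2\ge0$ are non-zero elements of $\N_\alpha$, the sets $\{t:z_1\ge tz_2\}$ and $\{t:z_1\le tz_2\}$ are therefore closed, non-empty, and cover $\R$. They must intersect.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $h$ be as in $(E_\ell)$, with $p=0$. Let $R>\ell$, $v=h/\|h\|_R$, and $z\in\Z(B(0,R))$ with $|z|\le1$. Then there is $t\in\R$ such that
\[
|t|\le C,\qquad\|z-tv\|_r\le C(r/R)^\kappa\quad\text{for }\ell<r\le R,
\]
with $C$ independent of $R$ and $z$.
\end{lemma}

\begin{proof}
Consider the indices $j\ge0$ with $s_j:=2^{-j}R>\ell$. By \eqref{eq:growth}, $\|v\|_{s_j}\gtrsim2^{-j\gamma}$. The continuous function
\[
t\mapsto\|(z-tv)^+\|_{s_j}-\|(z-tv)^-\|_{s_j}
\]
is non-positive at $t=2/\|v\|_{s_j}$ and non-negative at $t=-2/\|v\|_{s_j}$. So it has a zero $t_j$ with $|t_j|\lesssim2^{j\gamma}$. By \eqref{eq:TP},
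\begin{equation}\label{eq:tj}
\|z-t_jv\|_{s_j}\lesssim2^{-j\kappa}(1+|t_j|).
\end{equation}
Subtracting two consecutive estimates, we get
\begin{equation}\label{eq:diff}
|t_{j+1}-t_j|\,\|v\|_{s_{j+1}}\lesssim2^{-j\kappa}(2+|t_j|+|t_{j+1}|).
\end{equation}
With $\epsilon_j=C2^{-j(\kappa-\gamma)}$, this gives $(1-\epsilon_j)(1+|t_{j+1}|)\le(1+\epsilon_j)(1+|t_j|)$. We use this once $\epsilon_j\le1/2$, and the bound $|t_j|\lesssim2^{j\gamma}$ before that. Since $\sum\epsilon_j<\infty$, we obtain $|t_j|\le C$ for all $j$.

Let $t$ be the last $t_j$ if $\ell>0$. If $\ell=0$, let $t=\lim t_j$, which exists by \eqref{eq:diff}. By \eqref{eq:tj}, \eqref{eq:diff} and \eqref{eq:growth},
\[
\|z-tv\|_{s_j}\lesssim2^{-j\kappa}+\sum_{i\ge j}2^{-i\kappa}\,2^{(i+1-j)\gamma}\lesssim2^{-j\kappa}.
\]
Given $r\in(\ell,R]$, take $j$ with $s_j/2<r\le s_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}: Sufficiency}
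Case (I) is covered by Theorem \ref{thm:range}. In that case $\N_\alpha=\{0\}$ by \eqref{eq:P}, so (I) excludes (II) and (III). Assume now $(E_\ell)$, with $p=0$. Let $f$ be a datum, normalized so that $f(0)=0$ and $[f]_\pom\le1$.

\medskip
\textbf{Step 1: A renormalized series.}
Let $\{\psi_k\}_{k\in\mathbb Z}$ be a continuous partition of unity on $\ree\setminus\{0\}$ with $\supp\psi_k\subset\{2^k\le|y|\le2^{k+2}\}$. Write
\[
f=f_*+\sum_{2^k>\ell}f_k,\qquad f_k=\psi_kf.
\]
Then $f_*$ is continuous and $|f_*|\le(4\ell)^\alpha$. Also $|Hf_k|\lesssim2^{k\alpha}$ and $Hf_k\in\Z(B(0,2^k))$. By Lemma \ref{lem:exp} there are numbers $c_k$ with $|c_k|\,\|h\|_{2^k}\lesssim2^{k\alpha}$ such that
\[
\|Hf_k-c_kh\|_r\lesssim2^{k\alpha}\begin{cases}(r/2^k)^\kappa,&\ell<r\le2^k,\\(r/2^k)^\gamma,&r>2^k,\end{cases}
\]
where the second bound comes from \eqref{eq:growth}. Since $\gamma<\alpha<\kappa$, the series
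\[
u:=Hf_*+\sum_{2^k>\ell}(Hf_k-c_kh)
\]
converges uniformly on bounded subsets of $\Omega$. Its sum is a solution, and
\begin{equation}\label{eq:ur}
u\to f\ \text{ q.e.\ on }\pom,\qquad\|u\|_r\lesssim r^\alpha\ \text{ for }r>\ell.
\end{equation}

\medskip
\textbf{Step 2: Any solution satisfying \eqref{eq:ur} solves \eqref{eq:problem}.}
By Lemmas \ref{lem:glue} and \ref{lem:TP}, it suffices to prove that $|u(X)-f(x)|\lesssim|X-x|^\alpha$ for $X\in\Omega$ and $x\in\pom$. Put $\rho=\ell+|x|$. If $|X-x|\ge\rho$, the bound follows from $|f(x)|\le|x|^\alpha$ and \eqref{eq:ur} with $r=3|X-x|$.

Otherwise $X\in D:=\Omega\cap B(x,\rho)$. By \eqref{eq:ur}, $|u-f(x)|\lesssim\rho^\alpha$ in $D$. Hence the upper limit of $|u-f(x)|$ is at most $C|y-x|^\alpha$ at q.e.\ $y\in\partial D$. The bound now follows from (P2), \eqref{eq:decay} and Lemma \ref{lem:cake}.

\medskip
\textbf{Step 3: The null solutions.}
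By \eqref{eq:growth} and Lemma \ref{lem:one}, $\N_\alpha=\R h$, so every null solution is a multiple of $h$. If $\ell=0$, then \eqref{eq:growth} gives $\|h\|_r\gtrsim r^\gamma$ for small $r$. A null solution is $O(r^\alpha)$ on $B(0,r)$, so $h$ is not one, and the problem is well-posed. If $\ell>0$, then $h$ satisfies \eqref{eq:ur} with $f=0$, and it is a null solution by Step 2. In particular (II) and (III) exclude each other.\qed

\subsection{Proof of Theorem \ref{thm:class}: Necessity}
Assume that the problem is solvable, and let $M$ be as in \eqref{eq:M}. If $\N_\alpha=\{0\}$, every solution with bounded datum $f$ equals $Hf$. Lemma \ref{lem:peak} with $m=1$ then gives (I). By Lemma \ref{lem:one} we may therefore assume that $\N_\alpha=\R h$, with $h\ge0$ and $h\not\equiv0$.

\medskip
\textbf{Step 1: Of any two boundary points, one has fast decay.}
Let $x_1\ne x_2$ be points of $\pom$, and put $\rho=|x_1-x_2|/2$ and $f=\tau_{x_1,\rho}-\tau_{x_2,\rho}$. There is a solution $u$ with datum $f$ and $[u]_\Omega\le2M$. It has the form $u=Hf+th$. If $t\le0$, then $u\le Hf$ and Lemma \ref{lem:peak} applies at $x_1$. If $t\ge0$, it applies at $x_2$, to $-u$ and $-f$.

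Let $C_0$ and $\beta=(1+\varepsilon)\alpha$ be given by that lemma for $m=2$ and $K=2M$. Define
\[
\rho(x):=\sup\big\{\rho\ge0:\ P_x(r,R)\le C_0(r/R)^\beta\text{ whenever }0<r<R<\rho\big\}.
\]
We have shown that
\begin{equation}\label{eq:two}
|x_1-x_2|\le2\max\{\rho(x_1),\rho(x_2)\},\qquad x_1,x_2\in\pom.
\end{equation}

\medskip
\textbf{Step 2: The exceptional point.}
Each $\rho(x)$ is finite, since otherwise \eqref{eq:P} would force $h\equiv0$. Take $x_j\in\pom$ with $\rho(x_j)\to\inf_\pom\rho$. By \eqref{eq:two} this sequence is bounded, so a subsequence converges to some $p\in\pom$. Passing to the limit in \eqref{eq:two} gives $|x-p|\le2\rho(x)$ for all $x\in\pom$. Hence \eqref{eq:decay} holds with $\ell=0$. We translate so that $p=0$.

\medskip
\textbf{Step 3: $h$ is H\"older continuous away from $p$.}
Fix $r>0$. We claim that
\[
h(X)\le C_r\,\delta(X)^\alpha,\qquad X\in\Omega,\ |X|\ge r/8.
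\]
If $\delta(X)\ge|X|/4$, this holds because $h\in\N_\alpha$. Otherwise $|\hat x|\approx|X|$ and $\delta(X)<|\hat x|$, so Step 2 and \eqref{eq:P} give
\[
h(X)\lesssim(\delta(X)/|\hat x|)^\beta\,\|h\|_{2|\hat x|}\le C_r\,\delta(X)^\alpha.
\]
Since $\delta(X)\le|X|$, Lemma \ref{lem:glue} shows that $h\in\dc^\alpha(\Omega\setminus B(0,r/4))$. Thus $\eta_rh\in\dc^\alpha(\Omega)$, and its trace is zero. By (P2), $\|h\|_r$ is the supremum of $h$ over $\Omega\cap\{r/2<|X|<r\}$. So $z=h$ satisfies \eqref{eq:hyp} whenever $\|h\|_r>0$.

\medskip
\textbf{Step 4: Well-posedness implies (II).}
If $\|h\|_r=0$ for some $r>0$, then $h=\eta_rh$ is a non-trivial null solution. So if the problem is well-posed, $\|h\|_r>0$ for all $r$. Lemma \ref{lem:slow}, with $\alpha_1=\kappa$ and $\ell=0$, then gives \eqref{eq:growth}. Together with Step 2, this is $(E_0)$.

\medskip
\textbf{Step 5: Non-uniqueness implies (III).}
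In this case $h$ is a null solution. Apply Lemma \ref{lem:slow} with some $\ell'>\ell_0$ for which $\|h\|_{\ell'}>0$. We get \eqref{eq:growth} with $\ell=16\ell'$.

Next fix $X_0$ with $h(X_0)>0$. Given $x\in\pom$, let $u$ be a solution with datum $\tau_{x,1}$ and $[u]_\Omega\le M$. Then $H\tau_{x,1}=u-th$, where $|t|\,h(X_0)\le2+M\delta(X_0)^\alpha$. So $H\tau_{x,1}$ solves the problem, with seminorm bounded independently of $x$. By Lemma \ref{lem:peak}, $P_x(r,R)\le C(r/R)^{\beta'}$ for $R\le1$, with $C$ and $\beta'>\alpha$ independent of $x$.

Combined with Step 2, this gives decay with exponent $\min\{\beta,\beta'\}$ for $R\le\max\{1,|x|\}$, hence for $R\le\ell+|x|$. This is \eqref{eq:decay}.\qed

\subsection{Proof of Corollary \ref{cor:intervals}}
The set of $\alpha\in(0,\kappa)$ satisfying (II) is clearly open. Suppose that it contains $\alpha<\alpha'$, with exceptional points $p$ and $p'$, and let $h$ correspond to $\alpha$. If $p\ne p'$, then \eqref{eq:decay} for $\alpha'$ gives $\|h\|_{p,r}=O(r^{\alpha'})$ as $r\to0$. This contradicts \eqref{eq:growth} for $\alpha$, so $p=p'$. Now \eqref{eq:decay} for $\alpha'$ and \eqref{eq:growth} for $\alpha$ give (II) for every intermediate exponent.\qed

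\subsection{Proof of Theorem \ref{thm:lip}}
Assume solvability. Let $T$ be the set of points of $\pom$ that lie on the boundary of some ball contained in $\Omega$. It contains every $\hat x$, so it is dense in $\pom$.

Suppose that $T$ contains $m>\dim\N_1$ points $x_1,\dots,x_m$. Take $\rho$ smaller than the radii of the corresponding balls and than half the mutual distances of the points. Let $u_i$ be a solution with datum $\tau_{x_i,\rho}$. The functions $u_i-H\tau_{x_i,\rho}\in\N_1$ are linearly dependent. After relabeling,
\[
\sum_ia_iu_i=H\Big(\sum_ia_i\tau_{x_i,\rho}\Big),\qquad|a_i|\le a_1=1.
\]
By Lemma \ref{lem:peak}, $P_{x_1}(r,\rho)=O(r^{1+\varepsilon})$ as $r\to0$.

Let $B\subset\Omega$ be the ball touching $x_1$. The harmonic function $X\mapsto\omega^X_{\Omega\cap B(x_1,\rho)}(\partial B(x_1,\rho))$ is positive in $B\cap B(x_1,\rho)$, since it tends to $1$ on $B\cap\partial B(x_1,\rho)$. Harnack's inequality in a smaller ball tangent at $x_1$ gives $P_{x_1}(r,\rho)\ge cr$, a contradiction.

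By Lemma \ref{lem:dim}, $T$ is therefore finite. Hence $\pom$ is finite and $\Omega=\ree\setminus\pom$. In such a set, Lipschitz harmonic functions extend to entire ones, so they are exactly the affine functions. The theorem now reduces to the elementary conditions for affine interpolation.\qed

\section{Examples and optimality}\label{sec:ex}

\subsection{Examples for the Laplacian}
In the following examples, each $x\in\pom\setminus\{0\}$ is touched by an exterior ball of radius comparable to $|x|$. So \eqref{eq:decay} holds with $p=0$, $\ell=0$ and $\beta=1$.

\begin{example}
Let $\Omega=\{X_{n+1}>-a|X|\}$ with $0<a<1$. This cone carries a positive harmonic function $h$ that vanishes on $\pom$ and is homogeneous of some degree $\lambda\in(0,1)$. The boundary Harnack principle gives $P_0(r,R)\approx(r/R)^\lambda$, and with \eqref{eq:decay} this yields $\alpha_*=\lambda$. Thus (I) holds for $\alpha<\lambda$, (II) holds for $\lambda<\alpha<1$, and the problem is not solvable for $\alpha=\lambda$. Both intervals of Corollary \ref{cor:intervals} occur.

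Now let $\Omega$ be the exterior of a convex body that is smooth away from $0$, and assume that $\Omega$ agrees with this cone near $0$. Then $h=1-H1$ has $\|h\|_r\approx\min\{r^\lambda,1\}$. So (II) holds for $\lambda<\alpha<1$. The non-uniqueness found in \cite{CHMPZ} for exterior domains and small $\alpha$ can therefore disappear for larger $\alpha$.
\end{example}

\begin{example}\label{ex:balls}
Let $r_k=4^{k|k|}$ for $k\in\mathbb Z$, and let
\[
\Omega=\ree\setminus\Big(\{0\}\cup\bigcup_{k}\overline{B(r_ke_1,r_k/4)}\Big).
\]
This domain is Wiener regular and has unbounded boundary. The CDC fails at $0$, because $r_{k+1}/r_k$ is unbounded. We show that (II) holds for every $\alpha\in(0,1)$.

Let $z(X)=\omega^X_{\Omega\cap B(0,N)}(\partial B(0,N))$, and consider radii below $N/100$. Each interval $[r,4r]$ contains the radius of a sphere centered at $0$ whose distance to $\pom$ is comparable to $r$. The maximum principle and Harnack's inequality therefore give $\|z\|_{2r}\approx\|z\|_r\approx z(-re_1)$.

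Between two consecutive balls, the spherical mean of $z$ has the form $a-br^{1-n}$, and it is non-negative and non-decreasing. So it grows by a bounded factor on $[2r_k,r_{k+1}/2]$, and so does $\|z\|_r$. It follows that $\|z\|_R\le C^{1+\nu}\|z\|_r$, where
\[
\nu=\#\{k:r\le r_k\le R\}\lesssim1+\sqrt{\log(R/r)}.
\]
Let $h$ be a subsequential limit of $z/z(-e_1)$ as $N\to\infty$. It lies in $\Z(\ree)$ by \eqref{eq:decay}, and it satisfies \eqref{eq:growth} with $\ell=0$ for every $\gamma>0$.
\end{example}

\subsection{The two-phase exponent cannot be replaced by the interior exponent}

\begin{proposition}\label{prop:sharp}
There is a symmetric operator $L$ in $\R^3$, satisfying \eqref{eq:int} with $\alpha_1=1$, such that the following holds for all $3/4<\alpha<1$. Some open set satisfies {\rm(III)} and has two independent null solutions. Some open set satisfies {\rm(II)} and has a non-trivial null solution.
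\end{proposition}

\begin{proof}
Write $X=e^t\theta$ with $\theta\in S^2$, and let $T\ge4$. Let $\chi:\R\to[0,1]$ be smooth and $2T$-periodic, equal to $0$ on $[0,T-1]$ and to $1$ on $[T,2T-1]$, with derivatives bounded independently of $T$. Put
\[
c_2=\tfrac38+\tfrac{21}4\chi(t),\quad c_1=6-c_2,\quad c_3=\tfrac38,\qquad
A=\theta\otimes\theta+\sum_{i=1}^3c_i\,(\theta\times e_i)\otimes(\theta\times e_i).
\]
The eigenvalues of $A$ lie in $[3/8,45/8]$. In terms of the rotation fields $R_i=(X\times e_i)\cdot\nabla$, the equation reads
\[
u_{tt}+u_t+\sum_ic_i(t)R_i^2u=0.
\]
It is invariant under the coordinate reflections and preserves the degree of spherical harmonics. Moreover $-\sum_ic_iR_i^2\theta_j=\lambda_j\theta_j$, where
\[
\lambda_1=\tfrac34+\tfrac{21}4\chi,\qquad\lambda_2=6-\tfrac{21}4\chi,\qquad\lambda_3=6.
\]

\textbf{Step 1: Solutions are Lipschitz.}
Let $u$ be a solution in $B(0,e^{t_0})$ with $|u|\le1$. Its spherical mean is a bounded solution of $g''+g'=0$, hence equals $u(0)$. The $L^2(S^2)$ norm $N(t)$ of its part of degree at least two satisfies $N''+N'\ge\frac38\cdot6N\ge2N$. So $N(t)\lesssim e^{t-t_0}$ by the maximum principle, where we add $\epsilon e^{-t}$ to the barrier to handle $t\to-\infty$.

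The coefficient $g$ of $\theta_j$ satisfies $g''+g'=\lambda_jg$. The Riccati equation $q'=\lambda_j-q-q^2$ preserves $[1/2,2]$, so it has a $2T$-periodic solution $q$ with values there. Comparing $g$ with the positive solution $\exp\int q$ in the same way, we get $|g(t)|\lesssim\exp(-\int_t^{t_0}q)$.

In each period, $\lambda_j=6$ on an interval of length $T-1$. On it $(2-q)'=-(2-q)(3+q)$, so $2-q$ has integral at most $1/2$ there. Hence
\[
\int_0^{2T}q\ge2(T-1)-\tfrac12+\tfrac12(T+1)\ge2T,
\]
and $|g(t)|\le C_Te^{t-t_0}$. Thus $\|u(e^t\cdot)-u(0)\|_{L^2(S^2)}\le C_Te^{t-t_0}$. The coefficients are smooth in dyadic annuli, with scale invariant bounds. Schauder estimates there give \eqref{eq:int} with $\alpha_1=1$, first for balls centered at $0$ and then for all balls.

\medskip
\textbf{Step 2: A half-space that follows the slow mode.}
Let $\vartheta(t)=\frac\pi2\chi(t)$ for $t\ge0$, and $\vartheta(t)=0$ for $t\le0$. Put
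\[
\mathbf e(t)=(\cos\vartheta(t),\sin\vartheta(t),0),\qquad U=\{e^t\theta:\ \theta\cdot\mathbf e(t)>0\}.
\]
Then $U$ is a bi-Lipschitz image of a half-space, with constants independent of $T$. By Harnack's inequality and the Carleson estimate \cite{CFMS}, a limit of normalized Green functions gives a positive solution $h$ in $U$ that vanishes on $\partial U$. Extend it by zero. The same two estimates give, uniformly in $T$,
\[
\|h\|_{2e^t}\approx\|h\|_{e^t}\approx G(t):=\int_{S^2}h(e^t\theta)\,\theta\cdot\mathbf e(t)\,d\theta.
\]
On each interval $[kT,(k+1)T-1]$ with $k\ge0$, odd reflection shows that $G''+G'=\frac34G$. So there $G$ is a combination of $e^{t/2}$ and $e^{-3t/2}$. Since $G(t+1)\approx G(t)$, we get $G((k+1)T)\le C_0e^{T/2}G(kT)$ with $C_0$ independent of $T$. Fix $T$ with $C_0\le e^{T/4}$. Then $h$ satisfies \eqref{eq:growth} with $p=0$, $\ell=1$ and $\gamma=3/4$.

\medskip
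\textbf{Step 3: Conclusion.}
Let $\Omega=U\cup(-U)$. Use boundary Schauder estimates where $|X|\ge1$, and odd reflection together with Step 1 where $|X|\le2$. They give \eqref{eq:decay} with $\ell=\beta=1$, and also $|\nabla h(X)|\lesssim(1+|X|)^{-1/4}$. Hence for $3/4<\alpha<1$ the set $\Omega$ satisfies (III), while $h(X)$ and $h(-X)$ are independent null solutions.

Finally, fix $p\in U$. Since $h(p)>0$, the set $\Omega\setminus\{p\}$ satisfies (II) with this $p$ and $h$. The function $h(-X)$ is still a null solution there.
\end{proof}

\end{document}
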